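\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\lp}{\operatorname{lp}}
\newcommand{\rp}{\operatorname{rp}}

\title{Beyond Circular-arc Graphs:\\ A Dichotomy for Recognizing $H$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed connected graph $H$, an $H$-graph is the intersection graph of connected subgraphs of a subdivision of $H$. Circular-arc graphs are the case in which $H$ is a cycle. Bir\'o, Hujter, and Tuza [1992] asked for the complexity of recognizing $H$-graphs. Polynomial-time algorithms were known when $H$ is a tree, a cycle, or a cycle with one pendant edge, and the problem is NP-hard when $H$ has two cycles. We give a polynomial-time algorithm for every $H$ with exactly one cycle, which completes the classification. The algorithm combines McConnell's flipping with an exchange argument that decides which parts of the input are represented on the cycle.
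\end{abstract}

\section{Introduction}

Our graphs are finite and simple, and $n$ denotes the order of the input graph $G$. We write $G[U]$ for the subgraph induced by $U$, and $G-U$ for $G[V(G)\setminus U]$. The open and closed neighborhoods of a vertex $v$ are $N(v)$ and $N[v]$. For a vertex set $X$, let $N[X]=\bigcup_{v\in X}N[v]$ and $N(X)=N[X]\setminus X$, and let $N^*(X)$ consist of the vertices of $N(X)$ that are adjacent to all of $X$. A vertex $v$ is \emph{universal} if $N[v]=V(G)$, and distinct vertices $u,v$ are \emph{twins} if $N[u]=N[v]$. Cliques may be empty.

A \emph{model} of $G$ on a graph, called the \emph{host}, assigns to each $v\in V(G)$ a nonempty connected set of host vertices, so that two vertices of $G$ are adjacent exactly when their sets intersect. Host vertices are called \emph{nodes}. A node $y$ \emph{carries} the clique $K(y)$ of all vertices whose sets contain $y$. For a connected graph $H$, we call $G$ an \emph{$H$-graph} if it has a model on a subdivision of $H$. The $K_2$-graphs are the interval graphs, the $K_3$-graphs are the circular-arc graphs, and the graphs with a model on a tree are the chordal graphs~\cite{gavril}. Many hard problems become tractable on $H$-graphs for fixed $H$~\cite{ctvz,fgr}. Bir\'o, Hujter, and Tuza~\cite{bht} introduced these classes in 1992 and posed the following problem.

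\begin{problem}\label{prob:main}
For each fixed connected graph $H$, determine the complexity of recognizing $H$-graphs.
\end{problem}

Interval graphs can be recognized in linear time~\cite{bl}. The first polynomial algorithm for circular-arc graphs is due to Tucker~\cite{tucker}, and the first linear one to McConnell~\cite{mcconnell}. Chaplick et al.~\cite{ctvz} solved the case of trees, and proved hardness when two cycles of $H$ share an edge. A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} et al.~\cite{lollipop} extended the hardness to any two cycles, and solved the case of the \emph{lollipop}, a cycle with one pendant edge.

\begin{theorem}[\cite{tucker,ctvz,lollipop}]\label{thm:known}
Recognizing $H$-graphs takes polynomial time if $H$ is a tree, a cycle, or a lollipop. It is NP-hard if $H$ contains two distinct cycles.
\end{theorem}

All other \emph{unicyclic} graphs, i.e., connected graphs with exactly one cycle, were left open in~\cite{lollipop}. We settle them. Throughout, $f$ stands for a computable function that may change from one statement to the next.

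\begin{theorem}\label{thm:main}
Let $H$ be a unicyclic graph on $h$ vertices. In time $f(h)\,n^{O(h^2)}$ we can decide whether $G$ is an $H$-graph, and construct a model if it is.
\end{theorem}

Together with Theorem~\ref{thm:known}, this solves Problem~\ref{prob:main}.

\begin{corollary}
Let $H$ be a fixed connected graph. Recognizing $H$-graphs takes polynomial time if $H$ has at most one cycle, and is NP-hard otherwise.
\end{corollary}

There are two obstacles. When $H$ is a tree, one can enumerate the cliques carried by its branching nodes, because a chordal graph has few maximal cliques. On a cycle this fails. A circular-arc graph may have exponentially many maximal cliques, and the arcs of a clique may share a point in one model but not in another. We therefore prescribe only the vertices that leave the cycle at each branching node. This leads to the following notion.

\begin{definition}[Pinned models]
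Let $S_1,\ldots,S_k\subseteq V(G)$. A circular-arc model of $G$ is \emph{pinned} for $S_1,\ldots,S_k$ if there are distinct points $p_1,\ldots,p_k$, in this clockwise order, such that $p_i$ lies in the arc of every vertex of $S_i$. These points are the \emph{pins}.
\end{definition}

\begin{theorem}\label{thm:pinned}
In time $f(k)\,n^{O(k+1)}$ we can find a pinned model or decide that none exists.
\end{theorem}

Without the condition on the order, this is the Helly Cliques problem of~\cite{lollipop}. Derbisz and Krawczyk~\cite{dk} solved it in time $2^{O(k\log k)}n^{O(1)}$ using a description of all normalized models~\cite{krawczyk}. We need the ordered version and give a short direct proof, with no claim to improve on their result. The proof uses McConnell's transformation~\cite{mcconnell}, which turns a circular-arc model into an interval model by flipping the arcs through one point. Cao and Krawczyk~\cite{ck} studied this transformation in order to find the obstructions to circular-arc graphs. Here the task is to choose the flipped clique, and then the intervals, compatibly with the pins.

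The second obstacle is the main one. Many parts of $G$ may fit both on the cycle and in a tree, and each choice changes the set of models of what remains on the cycle. As in the algorithm for trees~\cite{ctvz}, the parts placed in the trees form a bounded number of chains under inclusion of neighborhoods. We process the parts in order of neighborhood size. Our key observation (Lemma~\ref{lem:exchange}) is that the decisions made so far affect only a bounded number of segments of the circle, and the ends of these segments have polynomially many descriptions. Two partial solutions with the same description can be exchanged. It therefore suffices to keep one of each kind, as in the method of representative families~\cite{monien}. The only access to circular-arc models is through Theorem~\ref{thm:pinned}.

We prove Theorem~\ref{thm:pinned} in Section~\ref{sec:flip}. Section~\ref{sec:trees} derives Theorem~\ref{thm:main} from one lemma, which is proved in Section~\ref{sec:dp}. We leave the following question open.

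\begin{problem}
Can $H$-graphs be recognized in time $f(h)\,n^{O(1)}$ when $H$ has at most one cycle?
\end{problem}

\section{McConnell's transformation with pins}\label{sec:flip}

Arcs are closed, and the whole circle counts as an arc. The arc of $v$ is $A(v)$, with counterclockwise endpoint $\lp(v)$ and clockwise endpoint $\rp(v)$. For a point $q$, let $K(q)=\{v\mid q\in A(v)\}$. We may assume $k\ge1$, by adding an empty set.

A universal vertex can be given the whole circle, so we delete it. If $u$ and $v$ are twins, then $A(u)\cup A(v)$ is an arc that meets the same arcs as $A(u)$. We may thus delete $v$ after adding $u$ to every $S_i$ that contains $v$. So assume that $G$ is nonempty and has no universal vertices and no twins.

A model is \emph{normalized} if its endpoints are distinct and, for all distinct $u$ and $v$,
\begin{itemize}
\item $A(u)\subseteq A(v)$ if and only if $N[u]\subseteq N[v]$; and
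\item $A(u)\cup A(v)$ is the whole circle if and only if $uv\in E(G)$, $N[u]\cup N[v]=V(G)$, and $uv$ is on no induced four-cycle.
\end{itemize}
Every model can be normalized by extending arcs~\cite{hsu} (see also~\cite[Section~2]{ck}), and this preserves pins. In a normalized model two arcs are disjoint, or nested, or cover the circle, or \emph{cross}, meaning that each contains exactly one endpoint of the other. This \emph{type} of the pair, including the direction of nesting, is determined by $G$.

Sliding each pin counterclockwise to the nearest endpoint keeps it in all its arcs, although pins may merge. Call a normalized model a \emph{solution} if it has endpoints $e_1,\ldots,e_k$, weakly in clockwise order, with $S_i\subseteq K(e_i)$. Merged pins can be separated again by stretching a point into a short segment. Hence a solution exists if and only if a pinned model does.

We first find the clique to be flipped. The use of the graph of crossing pairs and its modules goes back to Hsu~\cite{hsu}; see also~\cite{krawczyk}.

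\begin{lemma}\label{lem:clique}
In time $f(k)\,n^{O(k)}$ we can list vertex sets with the following property. If a solution exists, then some solution has a point $q$, not an endpoint, such that $K(q)$ is on the list.
\end{lemma}
\begin{proof}
Let $\Omega$ be the graph on $V(G)$ whose edges are the crossing pairs. Fix a solution, and direct an edge $uv$ of $\Omega$ from $u$ to $v$ if $\lp(v)\in A(u)$. For any pair, its type and its direction (if it crosses) tell which endpoints of each arc lie in the other.

Suppose that $u$ crosses $v$ and $v'$, while $v$ and $v'$ do not cross. Then the edges $uv$ and $uv'$ have the same direction at $u$ if $v,v'$ are nested, and opposite directions otherwise. Call two such edges \emph{related}, and take the equivalence classes generated by this relation. The direction of one edge determines the directions of its whole class.

\smallskip
Case 1, the complement of $\Omega$ is connected. We can find a nonempty proper subset $M\subset V(G)$ such that all edges of $\Omega$ leaving $M$ are in one class. If $\Omega$ is disconnected, take a component. Otherwise take a maximal proper module. By Gallai's theorem~\cite{gallai}, when a graph and its complement are both connected, the maximal proper modules partition the vertices, and the edges between different parts form one class.

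Take $y\notin M$ and walk clockwise from $\lp(y)$ to the first endpoint $e$ of an arc of $M$. Let $q$ be a point immediately before $e$. A vertex of $M$ is in $K(q)$ if and only if its arc contains $\lp(y)$. Any other vertex is in $K(q)$ if and only if its arc contains $e$. So $K(q)$ is determined by $y$, $e$, and the direction of one class. We list all these sets.

\smallskip
Case 2, the complement of $\Omega$ is disconnected. Let $M$ be one of its components and let $u\notin M$. Every arc of $M$ has one endpoint inside $A(u)$ and one outside. If $v,v'\in M$ do not cross, their endpoints divide the circle into four parts, two of which join an endpoint of $v$ to an endpoint of $v'$. These two parts contain no endpoint of a vertex outside $M$, because such a vertex crosses both $v$ and $v'$. By connectivity, the endpoints of $M$ inside $A(u)$ are consecutive among all endpoints, and so are those outside. We call these two runs the \emph{blocks} of $M$.

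The blocks leave two \emph{free arcs} between them, and each arc of $M$ contains exactly one free arc. This partitions $M$ into sets $M^0$ and $M^1$, one of them possibly empty. Two noncrossing members of $M$ are in the same set exactly when they are nested. Thus the partition can be computed from $G$, and we fix the names of the two sets arbitrarily.

Call $M$ \emph{special} if its blocks contain some $e_i$. There are between one and $k$ special components. The \emph{profile} of any other component records which sets $S_i$ meet $M^0$ and which meet $M^1$. For each profile that occurs, choose one component $M$ as the leader. Move the two blocks of every other component $P$ with this profile to the positions immediately after the two blocks of $M$. Do this so that $P^0$ covers the side covered by $M^0$. The type of every pair is preserved. Each $e_i$ that is covered by $M^\varepsilon$ is now covered by $P^\varepsilon$, so we still have a solution.

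Let $q$ be a point immediately before a block of a special component. Then $K(q)$ consists of one of $M^0,M^1$ for every component $M$, and nonspecial components with equal profiles make the same choice. This leaves at most $(n+1)^k2^{k+4^k}$ candidates.
\end{proof}

After flipping, we must realize given relations by intervals. Two intervals with distinct endpoints are disjoint, nested, or crossing. If they are not nested, we write $u\to v$ when $u$ starts first. The two rules in the next proof come from McConnell's forcing relation~\cite{mcconnell}, and the choice of directions adapts the lexicographic method of Hell and Huang~\cite{hh}. For the analogous statement on transitive orientations, see~\cite{kkkw}.

\begin{lemma}\label{lem:intervals}
Let every pair from a set $V$ be labeled disjoint, crossing, or nested (with a direction of nesting), and let some relations $u\to v$ be prescribed. If some family of intervals with distinct endpoints has these labels and relations, then we can find one in polynomial time.
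\end{lemma}
\begin{proof}
An \emph{orientation} chooses $u\to v$ or $v\to u$ for each pair that is not nested. The orientation of an interval family has no directed cycle. It also obeys the following rules whenever $w$ is nested with neither $u$ nor $v$.
\begin{enumerate}[(R1)]
\item If $u,v$ are nested, or if $u,v$ cross and $w$ is disjoint from both, then $u\to w$ if and only if $v\to w$.
\item If $u,v$ are disjoint and $w$ crosses both, then $u\to w$, $w\to v$, and $u\to v$ all hold or all fail.
\end{enumerate}

Conversely, an orientation that obeys the rules and has no directed triangle comes from an interval family. Indeed, it determines the relative order of every two endpoints. We need this tournament on the endpoints to be transitive, and that can be checked on three intervals at a time. If the three pairs are all crossing or all disjoint, every acyclic orientation is realizable. If one pair crosses and the other two are disjoint, (R1) leaves four orientations, all realizable. In every other case at most two orientations remain, and they are mirror images. One is realizable by assumption, and hence both are.

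The rules tie ordered pairs together and so partition them into classes. Each class has a reverse class, distinct from it by assumption. Obeying the rules means selecting one class from each such couple. First select the classes that contain a prescribed pair. They all occur in the promised family, so their union is acyclic. Number $V$ so that all their pairs point upward, and give a subset of $V$ the weight $\sum 2^i$, summed over its numbers $i$. From each remaining couple, select the class whose lightest pair points upward. We claim:
\begin{equation}\label{eq:spread}
\text{if $u\to v\to w\to u$ and a rule ties $(u,v)$ to $(u',v')$, then $u'\to v'\to w\to u'$.}
\end{equation}
The rules force the three pairs of a directed triangle to be all crossing or all disjoint. Thus the tie comes from a triple $\{u,v,x\}$ with $x\ne w$. Below we use the symmetry that reverses all directions.

Suppose the rule is (R1). By symmetry it ties $(u,v)$ to $(x,v)$, so $x\to v$. Since $v\to w$, rule (R1) shows that $x,w$ are not nested. If $u,x$ are nested, (R1) gives $w\to x$, as required. Otherwise $u,x$ cross and $v$ is disjoint from both, so $u,v,w$ are pairwise disjoint. Now $x,w$ cannot cross, again because $x\to v\to w$. So $w$ is disjoint from $u$ and $x$, and (R1) gives $w\to x$.

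Suppose the rule is (R2). Write the triple as $a\to b\to c$, where $a,c$ are disjoint. By symmetry $(u,v)$ is $(a,c)$ or $(a,b)$, and in both cases $w\to a$. Neither case is possible.
\begin{itemize}
\item Let $(u,v)=(a,c)$, so $w$ is disjoint from $a$ and $c$, and $c\to w$. If $w$ is nested with $b$ or crosses $b$, then $a\to b$ forces $a\to w$. If $w$ is disjoint from $b$, then (R1) gives $w\to b$ and then $w\to c$.
\item Let $(u,v)=(a,b)$, so $w$ crosses $a$ and $b$, and $b\to w$. If $w$ is nested with $c$ or crosses $c$, then $a\to c$ forces $a\to w$. If $w$ is disjoint from $c$, then (R1) gives $w\to c$, and (R2) gives $w\to b$.
\end{itemize}
This proves~\eqref{eq:spread}.

Now suppose there is a directed triangle, and take a lightest one, $u\to v\to w\to u$. One of its pairs, say $(u,v)$, points downward. The lightest pair of its class points upward, so it is strictly lighter than $(u,v)$. By~\eqref{eq:spread}, it forms a directed triangle with $w$, a contradiction.
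\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinned}]
Take a solution and a point $q$ as in Lemma~\ref{lem:clique}. We guess $K=K(q)$, the names of the endpoints $e_1,\ldots,e_k$, and the rotation of this list in which they appear after $q$. Flip every arc through $q$, replacing $[\lp,\rp]$ by $[\rp,\lp]$, and cut the circle at $q$. In the resulting interval family, the label of each pair is determined by its type and by $K$. Conversely, flipping $K$ back in any family with these labels gives arcs with the original types, and hence a model of $G$.

Each remaining requirement says that $e_i\in A(v)$, or that one $e_i$ does not come after another. It involves at most two intervals. So it either follows from their label or prescribes the direction of that pair. For the right guess, Lemma~\ref{lem:intervals} finds a family that meets all the requirements. We try all guesses and verify each result.
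\end{proof}

\section{From $H$-graphs to pinned models}\label{sec:trees}

Fix a unicyclic graph $H$. The edges off the cycle of a host are its \emph{bridges}, and the bridges incident with the cycle are its \emph{root edges}. A \emph{frame} is obtained from $H$ by contracting some bridges and then subdividing some root edges once. For every frame $F$, each $F$-graph is an $H$-graph: a contraction is undone by letting both ends of the restored edge carry the same clique.

A model is \emph{clean} if no bridge $yy'$ of its host has $K(y')\subseteq K(y)$. A bridge that violates this can be contracted, with the new node carrying $K(y)$. Hence every $H$-graph has a clean model on a subdivision of a frame, and we may choose the frame so that its root edges are not subdivided.

\begin{proposition}\label{prop:clean}
The following hold in a clean model.
\begin{enumerate}[1)]
\item For each node $y$ off the cycle, there is a vertex $a$ such that $G[N[a]]$ is chordal and $K(y)$ is one of its maximal cliques.
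\item For each root edge $py$ with $p$ on the cycle, $K(p)\cap K(y)=N(X)$ for a component $X$ of $G-K(y)$.
\end{enumerate}
\end{proposition}
\begin{proof}
1) Let $T$ be the subtree formed by $y$ and the nodes it separates from the cycle. By cleanness, some $a\in K(y)$ is represented inside $T$. Two vertices of $N[a]$ that meet outside $T$ both contain $y$. So restriction gives a model of $G[N[a]]$ on $T$, and this graph is chordal. Suppose that $w\notin K(y)$ is adjacent to all of $K(y)$. Then $w$ lies in one component of the host minus $y$, which is joined to $y$ by a single bridge $yy'$. This gives $K(y)\subseteq K(y')$, a contradiction.

2) Take $w\in K(p)\setminus K(y)$, and let $X$ be its component in $G-K(y)$. As $X$ lies on the side of $p$, we have $N(X)\subseteq K(p)\cap K(y)\subseteq N(w)$.
\end{proof}

The nodes of the frame that are off the cycle are \emph{marked}. A \emph{guess} specifies a frame, a clique $K(y)$ for each marked node, and a set $S_e$ for each root edge $e$. It is \emph{correct} if it comes from a clean model as above, with $S_e=K(p)\cap K(y)$ for $e=py$. A chordal graph has at most $n$ maximal cliques, which can be listed in polynomial time. By Proposition~\ref{prop:clean}, we can thus list $f(h)\,n^{O(h)}$ guesses that include every correct one.

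A guess determines the following objects. Let $Z$ be the union of the cliques at the marked nodes. Let $p_1,\ldots,p_k$ be the nodes of the cycle incident with root edges, in clockwise order. Let $S_i$ be the union of the sets $S_e$ at $p_i$, and put $Y=S_1\cup\cdots\cup S_k$.

A \emph{link} is an edge $yy'$ of the frame between two marked nodes, or the corresponding path of the host. For a link, write $Q=K(y)$ and $Q'=K(y')$. Its \emph{middle} $M$ is the union of the components of $G-Z$ that have neighbors in both $Q\setminus Q'$ and $Q'\setminus Q$. Put
\begin{align*}
L&=\{v\in Q\mid v\in Q'\text{ or $v$ has a neighbor in }(Q'\setminus Q)\cup M\},\\
L'&=\{v\in Q'\mid v\in Q\text{ or $v$ has a neighbor in }(Q\setminus Q')\cup M\}.
\end{align*}
The link has two \emph{slots}, $(L,Q)$ and $(L',Q')$. We list the slots of all links as $(L_1,U_1),\ldots,(L_d,U_d)$. Both $k$ and $d$ are $O(h)$. In a correct guess, a vertex carried by a marked node meets the cycle only if it contains the root edge leading to that node. Consequently,
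\begin{equation}\label{eq:caps}
\text{each $S_i$ is a clique, and each $U_j\cap Y$ is contained in some $S_i$.}
\end{equation}
We discard the guesses that violate~\eqref{eq:caps}.

The components of $G-Z$ that are in no middle are the \emph{pieces}. For pieces $X$ and $X'$, write $X\preceq X'$ if $X=X'$ or $N(X)\subseteq N^*(X')$. This relation is transitive. A \emph{path model from $L$ to $L'$} is a model on a path whose first node carries $L$ and whose last node carries $L'$. Such a model can be found in polynomial time if it exists; see the appendix. A piece $X$ is \emph{one-sided} if $G[N[X]]$ has a path model from $N(X)$ to $N^*(X)$.

\begin{definition}[Distributions]
A \emph{distribution} assigns each piece to a slot or to the circle, subject to the following conditions.
\begin{enumerate}[(D1)]
\item Each piece $X$ in slot $j$ is one-sided, and $L_j\subseteq N^*(X)\subseteq N(X)\subseteq U_j$.
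\item Any two pieces in the same slot are comparable under $\preceq$.
\item Each piece $X$ on the circle has $N(X)\subseteq Y$.
\item The subgraph induced by $Y$ and the pieces on the circle has a pinned model for $S_1,\ldots,S_k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reduction}
For a correct guess, a distribution exists. Moreover, any distribution, together with its pinned model, can be turned in polynomial time into a model of $G$ on a subdivision of the frame.
\end{lemma}
\begin{proof}
Fix a clean model from which the guess comes. The vertices of $Z$ that meet the cycle are those of $Y$. Each component of $G-Z$ avoids the marked nodes, so it lies on the cycle or in the interior of one link.

Consider a link from $y$ to $y'$. The vertices of $Z$ that meet it are those of $Q\cup Q'$. A vertex of $Q\cap Q'$ covers the link. A vertex of $Q\setminus Q'$ covers an initial part and does not reach $y'$ or anything beyond it, and symmetrically for $Q'\setminus Q$. Hence the middle $M$ lies on this link, and restriction gives a path model of $G[L\cup L'\cup M]$ from $L$ to $L'$.

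Let $X$ be a piece on the link. Assign it to $(L,Q)$ if it has no neighbor in $Q'\setminus Q$. Otherwise it has no neighbor in $Q\setminus Q'$, and we assign it to $(L',Q')$. The two cases are checked in the same way, so consider the first. Every vertex of $N(X)$ lies in $Q$ and covers the link from $y$ up to $X$. Thus $X\preceq X'$ for every piece $X'$ between $y$ and $X$. The piece $X$ is one-sided: restrict the link to $N[X]$, and extend the vertices of $N^*(X)$ to a new last node. Seen from $y$, the vertices of $Q'\setminus Q$ lie beyond $X$, and hence so does $M$. Every vertex of $L$ therefore covers $X$. This proves (D1) and (D2). The remaining pieces lie on the cycle and satisfy (D3) and (D4).

Now take any distribution. Use its pinned model on the cycle, with the pins as $p_1,\ldots,p_k$, and let every marked node $y$ carry $K(y)$. Build each link by concatenating, from $y$ to $y'$,
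\begin{itemize}
\item the path models of the pieces in slot $(L,Q)$, in decreasing order under $\preceq$;
\item a path model of $G[L\cup L'\cup M]$ from $L$ to $L'$; and
\item the reversed path models of the pieces in slot $(L',Q')$, in increasing order.
\end{itemize}
By (D1) and (D2), the vertices of $Q\cap Q'$ cover the new link, those of $Q\setminus Q'$ cover an initial part, and those of $Q'\setminus Q$ cover a final part. The vertices of $S_e$ contain both ends of the root edge $e$. So every vertex of $Z$ has a connected set, as it had in the clean model. The same is clear for the other vertices.

Every node carries a clique of $G$, and all edges incident with a piece or a middle are represented. Finally, let $u,v\in Z$ be adjacent. If they met on the cycle in the clean model, they are both in $Y$. If they met at a marked node, they still do. Otherwise they met inside a link, with one in $Q\setminus Q'$ and the other in $Q'\setminus Q$, and then both are in $L\cup L'$. In each case they meet in the new model.
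\end{proof}

The next lemma is proved in Section~\ref{sec:dp}.

\begin{lemma}\label{lem:dp}
For a guess satisfying~\eqref{eq:caps}, we can find a distribution and its pinned model, or decide that no distribution exists, in time $f(h)\,n^{O(h^2)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each guess satisfying~\eqref{eq:caps}, we apply Lemma~\ref{lem:dp} and attempt the construction of Lemma~\ref{lem:reduction}. We accept if the result is a model of $G$ on a subdivision of the frame, which is easily checked. In that case $G$ is an $H$-graph. Conversely, if $G$ is an $H$-graph, some guess is correct, and the construction succeeds for that guess.
\end{proof}

\section{Proof of Lemma~\ref{lem:dp}}\label{sec:dp}

If $d=0$, all pieces go on the circle and Theorem~\ref{thm:pinned} applies. So assume $d\ge1$, and hence $k\ge1$.

The \emph{level} of a piece $X$ is $|N(X)|$. A piece is \emph{flat} if it is one-sided and $N^*(X)=N(X)$. An assignment is \emph{tidy} if flat pieces with equal neighborhoods go to the same place. If a distribution puts a flat piece in a slot, we may move all flat pieces with the same neighborhood to that slot. Thus it suffices to look for a tidy distribution.

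A \emph{partial distribution of level $s\ge0$} is a tidy assignment $\pi$ of the pieces of level at most $s$ that satisfies (D1)--(D3). Let $B_j$ be the union of the neighborhoods of the pieces that $\pi$ puts in slot $j$. By (D2), it is empty or is the neighborhood of a single piece. Call a piece $X$ \emph{inner} if $N(X)\subseteq B_j$ for some $j$. Every inner piece has level at most $s$, and every piece that $\pi$ puts in a slot is inner. Let $W(\pi)$ be the set of inner pieces that $\pi$ puts on the circle. The \emph{signature} of $\pi$ is $(B_1,\ldots,B_d,D)$, where
\[
D=\{v\in Y\mid v\in N^*(X)\text{ for all }X\in W(\pi)\}.
\]

\begin{proposition}\label{prop:signatures}
There are at most $(n+1)^{2d}$ signatures.
\end{proposition}
\begin{proof}
There are at most $(n+1)^d$ choices of $B_1,\ldots,B_d$, and they determine the inner pieces. Call an inner piece $X$ \emph{low} if no $X'\in W(\pi)$ satisfies $X'\preceq X$. Low pieces are in slots, and an inner piece below a low piece is low. So the set of low pieces is determined by a highest low piece from each slot that has one. Since $X'\preceq X$ implies $N^*(X')\subseteq N^*(X)$, the set $D$ is the intersection of $Y$ with the sets $N^*(X)$ of all inner pieces that are not low.
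\end{proof}

We pass freely between models on a cycle and arcs on a circle. In a model on a cycle, a vertex \emph{spans} an edge if it contains both ends of the edge. The \emph{gap} of a vertex is the path formed by the nodes it misses. A vertex is \emph{maximal} if its gap is empty or each end node of its gap carries one of its non-neighbors. We can make all vertices of $Y$ maximal by extending them one node at a time.

Let $\mathcal C$ be the family of all sets
\[
S_i\cap N[w]\cap N[w']\cap\bigl(N[x]\cup N[x']\bigr),
\]
where $w,w',x,x'\in V(G)$ and any of the last three factors may be omitted. It has $O(kn^4)$ members.

\begin{proposition}\label{prop:cuts}
Consider a pinned model on a cycle in which the vertices of $Y$ are maximal. If the set $C$ of vertices spanning an edge is contained in some $S_i$, then $C\in\mathcal C$.
\end{proposition}
\begin{proof}
Delete the edge, and order the resulting path from its first node $y'$ to its last node $y$. The vertices outside $C$ are intervals of this path. They include all non-neighbors of vertices of $S_i$. Among these intervals, let $w'$ be a shortest one containing $y'$, and $w$ a shortest one containing $y$. Let $x'$ be one that ends first, and $x$ one that starts last. Omit the factor of $w$ or $w'$ if that interval does not exist. Omit the last factor unless $x'$ lies entirely before $p_i$ and $x$ entirely after $p_i$.

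A vertex of $C$ contains $y$ and $y'$, and covers at least one side of $p_i$. So it belongs to every factor. Now let $v\in S_i\setminus C$. Suppose its gap contains $y'$ but not $y$. By maximality, a non-neighbor of $v$ contains $y'$, and then $v\notin N[w']$. The case of $y$ but not $y'$ is symmetric. If the gap contains both, maximality gives a non-neighbor of $v$ on each side of $p_i$. Then $x'$ and $x$ lie in the gap on opposite sides of $p_i$, and the last factor excludes $v$.
\end{proof}

We now define a family of \emph{tests} that a partial distribution $\pi$ may pass. Let $G_\pi$ be the subgraph induced by $Y$ and the pieces of $W(\pi)$. There are two basic tests: whether $W(\pi)=\emptyset$, and whether $G_\pi$ has a pinned model. Every other test is specified by
\begin{itemize}
\item a cyclic arrangement of the $k$ pins, in their order, and of \emph{cuts} $1,\ldots,r$, in this order, where $3\le r\le 2kd+1$;
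\item a set $C_a\in\mathcal C$ for each cut $a$; and
\item a label, \emph{inner} or \emph{outer}, for each \emph{segment} $a$, which runs from cut $a$ to cut $a+1$ (modulo $r$).
\end{itemize}
Let $T_a$ be the union of $C_a$, $C_{a+1}$, and the sets $S_i$ whose pins are in segment $a$. Add to $G_\pi$ a \emph{marker} for each cut and a \emph{blocker} for each outer segment. The set $P_a$ consists of $C_a$, the marker of cut $a$, and the blockers of the segments incident with cut $a$. Make each new vertex of $P_a$ adjacent to the rest of $P_a$, and make the blocker of segment $a$ adjacent to $T_a$. We say that $\pi$ \emph{passes} if the resulting graph has a pinned model for the sets $S_i$ and $P_a$, in the specified cyclic order.

There are $f(h)\,n^{O(kd)}$ tests. By Theorem~\ref{thm:pinned}, each can be evaluated within a bound of the same form.

\begin{lemma}\label{lem:exchange}
Let $\delta$ be a tidy distribution, and let $\pi$ be its restriction to the levels up to $s$. There is a test passed by $\pi$ with the following property. If a partial distribution $\pi'$ of level $s$ has the signature of $\pi$ and passes this test, then replacing $\pi$ by $\pi'$ in $\delta$ gives a tidy distribution.
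\end{lemma}
\begin{proof}
Tidiness, (D1), and (D3) are clearly preserved. A piece $X$ of level greater than $s$ in slot $j$ satisfies $B_j\subseteq N^*(X)$, so (D2) is preserved as well. The partial distributions $\pi$ and $\pi'$ have the same inner pieces and agree on all other pieces. Thus the only change on the circle is that $W(\pi)$ is replaced by $W(\pi')$. It remains to secure (D4).

If $W(\pi)=\emptyset$, the first basic test works. If all pieces that $\delta$ puts on the circle are inner, the second works. So assume that $\delta$ puts both inner and non-inner pieces on the circle. Take a pinned model $\mathcal M$ for $\delta$, on a cycle, in which the vertices of $Y$ are maximal.

\medskip\noindent\emph{Choosing the test.}
Fix a slot $j$. Consider the vertices of $Y\setminus B_j$, together with the vertices of all pieces $X$ on the circle with $N(X)\not\subseteq B_j$. Let $O_j$ be the subgraph of the cycle formed by the nodes they contain and the edges they span. Each such piece has a neighbor in $Y\setminus B_j$, and each vertex of $Y$ contains a pin. Hence every component of $O_j$ contains a pin, and there are at most $k$ components.

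Declare an edge to be a cut if, for some $j$, it has an end in $O_j$ but is not in $O_j$. There are at most $2kd$ cuts. A piece $X$ with $N(X)\subseteq B_j$ avoids $O_j$. So every vertex that spans a cut arising from $O_j$ belongs to $B_j\cap Y$, which lies in some $S_i$ by~\eqref{eq:caps}. Let $C_a$ be the set of vertices spanning cut $a$. By Proposition~\ref{prop:cuts}, $C_a\in\mathcal C$.

The cuts divide the cycle into segments, and each piece on the circle lies within one segment. For each $j$, a segment has either all or none of its nodes in $O_j$. Label it inner if it avoids some $O_j$, and outer otherwise. Inner pieces then lie in inner segments, and the other pieces lie in outer segments. In particular there are at least two cuts. If there are exactly two, subdivide one of them with a node carrying its set $C_a$. Regard both halves as cuts, and the new node as an inner segment. This specifies a test.

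A vertex of $Y$ that meets a segment either spans one of its two cuts or lies, together with its pins, inside the segment. So the vertices of $Y$ that meet segment $a$ are exactly those of $T_a$. By~\eqref{eq:caps} and the definition of inner segments,
\begin{equation}\label{eq:inner}
\text{if segment $a$ is inner, then $T_a\subseteq S_i$ for some $i$.}
\end{equation}
Let $q_a$ be the midpoint of cut $a$, and from now on regard segment $a$ as the closed arc from $q_a$ to $q_{a+1}$. To see that $\pi$ passes, delete the non-inner pieces from $\mathcal M$, represent each marker by its point $q_a$, and let each blocker cover its segment.

\medskip\noindent\emph{Exchanging the inner segments.}
Let $\mathcal M'$ be a model witnessing that $\pi'$ passes. After reparametrizing the circle, we may assume that its pins are the same points $p_i$ and $q_a$ as in $\mathcal M$. Because of the markers, the vertices of $Y$ that contain $q_a$ are exactly those of $C_a$, and no piece contains $q_a$. As before, the vertices of $Y$ that meet segment $a$ are those of $T_a$. The blocker of an outer segment $a$ contains $q_a$ and $q_{a+1}$. It avoids $q_{a+2}$ because $r\ge3$, and so it covers its segment. Therefore all pieces of $W(\pi')$ lie in inner segments.

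Form a new model by using $\mathcal M$ on the outer segments and $\mathcal M'$, without markers and blockers, on the inner segments. Each piece is copied whole from one of the two models, and each $S_i$ still covers $p_i$. We check that every $v\in Y$ receives an arc. Note that $v$ contains the same points $q_a$ in both models.
\begin{itemize}
\item If $v$ contains no $q_a$, then in both models it lies in the segment of its pins. It is copied whole.
\item Suppose $v$ contains some of the points $q_a$ but not all. In both models it covers each segment with two ends in $v$. It meets each segment with one end in $v$ in a subarc containing that end, and it misses the other segments. So it receives an arc.
\item Suppose $v$ contains all the points $q_a$. In each model, its gap is then empty or inside one segment. If $v$ covers all outer segments in $\mathcal M$, it receives an arc. Otherwise it covers all inner segments in $\mathcal M$, so $v\in D$. In this case we let $v$ cover all inner segments in the new model, which makes it an arc. This creates no false adjacency. Indeed, $v$ is adjacent to all vertices of the pieces of $W(\pi')$, because $\pi'$ has the same set $D$. By~\eqref{eq:inner}, it is also adjacent to every other vertex of $Y$ that meets an inner segment.
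\end{itemize}

Thus any two intersecting arcs belong to adjacent vertices. Every edge incident with a piece is represented in the segment of that piece. Finally, two adjacent vertices of $Y$ meet in some segment of $\mathcal M$. If it is outer, they still meet there. If it is inner, then by~\eqref{eq:inner} they belong to a common $S_i$ and meet at $p_i$. The new model is therefore a pinned model as required by (D4).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
For $s=0,\ldots,n$, we compute a family $\mathcal P_s$ of partial distributions of level $s$. We maintain the invariant that, if a tidy distribution exists, some member of $\mathcal P_s$ extends to one. Initially, $\mathcal P_{-1}$ consists of the empty assignment.

To compute $\mathcal P_s$, extend each member of $\mathcal P_{s-1}$ to level $s$ in all possible ways. By (D2), the pieces of level $s$ in one slot have a common neighborhood, and at most one of them is not flat. By tidiness, the slot receives either all or none of the flat pieces with that neighborhood. So each member has at most $(n+1)^{2d}$ extensions. For each signature and each test, keep one extension that has this signature and passes this test, if there is one.

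Lemma~\ref{lem:exchange} shows that the invariant is preserved. By Proposition~\ref{prop:signatures} and the number of tests, $|\mathcal P_s|\le f(h)\,n^{O(kd)}$. The members of $\mathcal P_n$ assign all pieces, and we check (D4) for each of them by Theorem~\ref{thm:pinned}. Since $k,d=O(h)$, the total time is $f(h)\,n^{O(h^2)}$.
\end{proof}

\appendix
\section*{Appendix: Path models}

We justify the standard fact used in Section~\ref{sec:trees}: given a graph $J$ and vertex sets $L,L'$, a path model of $J$ from $L$ to $L'$ can be found in polynomial time if one exists.

Both sets must be cliques. Add a vertex $u$ adjacent to all of $J$, and four more vertices $a,a',b,b'$ with
\[
N(a)=L\cup\{u,a'\},\qquad N(b)=L'\cup\{u,b'\},\qquad N(a')=\{a\},\qquad N(b')=\{b\}.
\]
A path model of $J$ from $L$ to $L'$ clearly extends to an interval model of this graph.

Conversely, take an interval model of the new graph, which can be found in linear time if it exists~\cite{bl}. The intervals of $a'$ and $b'$ lie on opposite sides of $u$, since otherwise $a$ and $b$ would meet. Say $a'$ is on the left. The vertices of $J-L$ then lie to the right of $a$, and those of $J-L'$ lie to the left of $b$. Extend the vertices of $L$ to contain $\rp(a)$, and those of $L'$ to contain $\lp(b)$. This creates no new adjacency, because $L$ and $L'$ are cliques. The restriction to $J$ and to the segment $[\rp(a),\lp(b)]$ is the required path model.

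\begin{thebibliography}{99}

\bibitem{lollipop}
D.~A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i}, O.~\c{C}a\u{g}{\i}r{\i}c{\i}, J.~Derbisz, T.~A. Hartmann, P.~Hlin\v{e}n\'y, J.~Kratochv\'{\i}l, T.~Krawczyk, and P.~Zeman.
Recognizing $H$-graphs -- beyond circular-arc graphs.
In \emph{MFCS 2023}, LIPIcs 272, 8:1--8:14, 2023.

\bibitem{bht}
M.~Bir\'o, M.~Hujter, and Zs.~Tuza.
Precoloring extension. I. Interval graphs.
\emph{Discrete Mathematics}, 100:267--279, 1992.

\bibitem{bl}
K.~S. Booth and G.~S. Lueker.
Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms.
\emph{Journal of Computer and System Sciences}, 13(3):335--379, 1976.

\bibitem{ck}
Y.~Cao and T.~Krawczyk.
Characterization of circular-arc graphs: II. McConnell flipping.
arXiv preprint, 2024.

\bibitem{ctvz}
S.~Chaplick, M.~T\"opfer, J.~Voborn\'{\i}k, and P.~Zeman.
On $H$-topological intersection graphs.
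\emph{Algorithmica}, 83(11):3281--3318, 2021.

\bibitem{dk}
J.~Derbisz and T.~Krawczyk.
Circular-arc graphs and the Helly property.
arXiv preprint, 2024.

\bibitem{fgr}
F.~V. Fomin, P.~A. Golovach, and J.-F. Raymond.
On the tractability of optimization problems on $H$-graphs.
\emph{Algorithmica}, 82(9):2432--2473, 2020.

\bibitem{gallai}
T.~Gallai.
Transitiv orientierbare Graphen.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 18:25--66, 1967.

\bibitem{gavril}
F.~Gavril.
The intersection graphs of subtrees in trees are exactly the chordal graphs.
\emph{Journal of Combinatorial Theory, Series B}, 16(1):47--56, 1974.

\bibitem{hh}
P.~Hell and J.~Huang.
Lexicographic orientation and representation algorithms for comparability graphs, proper circular arc graphs, and proper interval graphs.
\emph{Journal of Graph Theory}, 20(3):361--374, 1995.

\bibitem{hsu}
W.-L. Hsu.
$O(m\cdot n)$ algorithms for the recognition and isomorphism problems on circular-arc graphs.
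\emph{SIAM Journal on Computing}, 24(3):411--439, 1995.

\bibitem{kkkw}
P.~Klav\'{\i}k, J.~Kratochv\'{\i}l, T.~Krawczyk, and B.~Walczak.
Extending partial representations of function graphs and permutation graphs.
In \emph{ESA 2012}, LNCS 7501, 671--682, 2012.

\bibitem{krawczyk}
T.~Krawczyk.
Testing isomorphism of circular-arc graphs -- Hsu's approach revisited.
arXiv:1904.04501, 2019.

\bibitem{mcconnell}
R.~M. McConnell.
Linear-time recognition of circular-arc graphs.
\emph{Algorithmica}, 37(2):93--147, 2003.

\bibitem{monien}
B.~Monien.
How to find long paths efficiently.
\emph{Annals of Discrete Mathematics}, 25:239--254, 1985.

\bibitem{tucker}
A.~Tucker.
An efficient test for circular-arc graphs.
\emph{SIAM Journal on Computing}, 9(1):1--24, 1980.

\end{thebibliography}
\end{document}
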